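\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Oi}{O_{\infty}}
\newcommand{\br}[2]{[\![#1,#2]\!]}
\newcommand{\fn}[1]{|#1|_{\mathrm{F}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Local existence, uniqueness and analyticity at infinity for static
Einstein-Yang-Mills fields without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study static, purely magnetic, asymptotically flat solutions of the
Einstein-Yang-Mills equations near infinity, for any compact gauge group and
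with no assumption of spatial symmetry. We prove that such a solution is
determined by its mass and magnetic multipole moments, and that any finite
number of these can be prescribed. The solution is analytic in $1/r$ exactly
when its magnetic moments satisfy explicit cubic commutator equations. Moments
that satisfy these equations belong to a solution exactly when they grow at
most geometrically. If the equations fail, logarithms appear that no change of
chart or gauge removes. In spherical symmetry the expansion converges for every
action of the rotation group, but some irregular actions require logarithms. We
determine all such actions for $SU(N)$. The first occur for $N=8$.
\end{abstract}

\section{Introduction}

Yang-Mills fields coupled to gravity have static equilibria with no counterpart
in flat space. The first were found numerically by Bartnik and McKinnon
\cite{BM} for the gauge group $SU(2)$, and their existence was proved in
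\cite{SW,BFM}. To construct such solutions by matching one must know the local
solutions at the singular points and the parameters on which they depend. For
larger gauge groups this is a substantial problem, and it is hardest at
infinity.

The rigorous results on this problem that we know of assume spherical symmetry.
K\"unzle \cite{K} treated the principal action of the rotation group on
$SU(N)$-bundles. Oliynyk and K\"unzle \cite[Theorem 5]{OK1} proved that for
every compact semisimple group and every regular action there are solutions
analytic in $1/r$, in which the mass and one parameter for each gauge amplitude
are free. Their proof uses the fact that certain highest weight vectors commute.
In \cite{OK2} they went on to irregular actions, and in section 3 of that paper
the general solution at infinity is again described as a power series in $1/r$.

Static solutions need not be spherically symmetric, however, as the numerical
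work of Kleihaus and Kunz \cite{KK1} indicates. Non-analytic terms have been
considered in expansions of their axisymmetric solutions \cite{KK2}, and
non-integer powers appear for charged rotating ones \cite{KKN}. A general theory
is available for vacuum fields, following conjectures of Geroch \cite{G}. The
multipole moments determine the solution \cite{BS}, and a convergence condition
on the data is necessary and sufficient for existence \cite{F,BH,H}. Simon
\cite{S} extended the multipole expansion to Einstein-Maxwell fields. These
papers use scalar potentials, which a non-Abelian field does not have.

Our purpose is to remove spherical symmetry from the existence and uniqueness
theorem at infinity for the Einstein-Yang-Mills (EYM) equations. We do not
assume analyticity, but decide exactly when it holds. The answer is a sequence
of cubic equations $\Ob_n(\phi)=0$, $n\ge4$, for the magnetic moments $\phi_l$.
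The first says that the harmonic part of $[\phi_1,[\phi_1,\phi_2]]$ vanishes. If
it does not, the potential contains a term $r^{-4}\log r$.

For regular actions these equations hold identically, and the theorem of
\cite{OK1} at infinity is recovered. For some irregular actions they fail, so the
power series description in \cite{OK2} cannot hold in general. The expected
number of parameters is correct, but the solutions are convergent series in
$1/r$ and $r^{-1}\log r$.

As in \cite{OK1}, the fields are purely magnetic and carry no magnetic charge.
We add nothing at the center or the horizon. For data that are not spherically
symmetric and also violate the cubic equations, we prescribe only finitely many
moments and do not claim that the expansion converges.

In section \ref{class} we describe the class of fields and fix a gauge, and in
section \ref{eqs} we reduce the field equations. The theorems are stated in
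section \ref{sol} and applied to $SU(2)$ and to spherical symmetry in section
\ref{spec}. The proofs are divided into an algebraic part, section \ref{alg},
and an analytic part, section \ref{proofs}. Several tools are borrowed. The
filtration by spin comes from \cite{OK1}, and the evaluation of moments on
complex null vectors from \cite{F,BH}. The majorant norms are of the kind used
for Goursat problems \cite{W}. Combining Carleman estimates with transport
equations follows \cite{Bi,Ko}.

\section{Asymptotically flat static Yang-Mills connections}\label{class}

Let $G$ be a compact Lie group with Lie algebra $\g$, and let
$\langle\,,\rangle$ be an invariant inner product on $\g$, into which the
coupling constants are absorbed. We write the space-time metric as
$-e^{2U}dt^2+e^{-2U}\gamma$. The function $U$, the metric $\gamma$ and the
$\g$-valued potential $A$ are smooth on the exterior of a ball in
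$\mathbb{R}^3$. With $F=dA+\frac12[A\wedge A]$ and $B=*_\gamma F$ the static
magnetic EYM equations are
\begin{equation}\label{EYM}
\begin{gathered}
\Delta_\gamma U=e^{2U}|B|^2,\qquad d_A(e^{2U}B)=0,\\
\mathrm{Ric}(\gamma)=\mathcal{S}:=2\,dU\otimes dU-2e^{2U}\langle B\otimes B\rangle .
\end{gathered}
\end{equation}
The symbol $\Oi$ denotes a bound that persists under repeated application of
$|x|\partial_i$. A solution is \emph{asymptotically flat} if, in some chart and
gauge and for some $\epsilon\in(\frac12,1)$,
\begin{equation}\label{AF}
U,\quad \gamma_{ij}-\delta_{ij},\quad |x|A_i\ =\ \Oi(|x|^{-\epsilon}).
\end{equation}

On $(R,\infty)\times S^2$, with points $(r,\omega)$, put $z=1/r$ and
$D=z\partial_z=-r\partial_r$. Let $\sigma$ be the round metric, and let
$\nabla$, $\Delta$ and $*$ refer to it. For an $r$-dependent tensor on $S^2$,
$\Oi$ is a bound on all derivatives $D^i\nabla^j$, measured with $\sigma$. A
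solution is in \emph{normal gauge} if, for some $\epsilon\in(\frac12,1)$,
\begin{equation}\label{NG}
\gamma=dr^2+r^2h,\quad A(\partial_r)=0,\quad U,A=\Oi(z^\epsilon),\quad
h-\sigma=\Oi(z^{2\epsilon}),
\end{equation}
where $h$ and $A$ are regarded as $r$-dependent tensors on $S^2$.

\begin{prop}\label{gauge}
Near infinity every asymptotically flat solution can be put in normal gauge.
\end{prop}

\begin{proof}
Put $\kappa=2\epsilon-1$. In three dimensions the Ricci tensor determines the
curvature, which is therefore $\Oi(|x|^{-3-\kappa})$. For a 2-form $\alpha$ let
$I\alpha$ be the 1-form obtained by integrating
$\iota_{\partial/\partial|x|}\alpha$ from infinity in polar coordinates. If the
Cartesian components of $\alpha$ are $\Oi(|x|^{-p})$ with $p>2$, those of
$I\alpha$ are $\Oi(|x|^{1-p})$, and $dI\alpha=\alpha$ when $\alpha$ is closed.

Let $\theta^i$ be the orthonormal coframe that is parallel along the coordinate
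rays and tends to $dx^i$. Its connection form is $I$ applied to the curvature
form, so $d\theta^i=\Oi(|x|^{-2-\kappa})$. Hence $\theta^i-Id\theta^i=dy^i$
defines a chart $y$ near infinity in which
$\gamma_{ij}-\delta_{ij}=\Oi(|y|^{-1-\kappa})$.

For large $r$ the equation
\begin{equation}\label{geo}
y(r,\omega)=r\omega-\int_r^\infty(r'-r)\,\Gamma(y)(\dot y,\dot y)\,dr',
\end{equation}
where $\Gamma$ denotes the Christoffel symbols, is a contraction for
$\xi=y-r\omega$ in the norm $\sup r^\kappa(|\xi|+r|\dot\xi|)$. Differentiating
it shows that $\xi=\Oi(r^{-\kappa})$. Thus $(r,\omega)$ are coordinates near
infinity, and the $r$-lines are unit speed geodesics. By the Gauss lemma
$\gamma(\dot y,\partial_\omega y)$ is independent of $r$. It is also
$O(r^{-\kappa})$, so it vanishes. This gives the required form of $\gamma$.
Finally, the gauge transformation $k$ with $\partial_rk=-A(\partial_r)k$ and
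$k\to1$ is $1+\Oi(z^\epsilon)$ and removes $A(\partial_r)$.
\end{proof}

\section{Field equations and their reduction}\label{eqs}

In normal gauge we let $d$ and $d_A$ act on $S^2$. Put
$b=*_h(dA+\frac12[A\wedge A])$, so that $B=z^2b\,dr-z*_hDA$, and let ${}^\circ$
denote the $h$-trace-free part. Consider the equations
\begin{gather}
D(D-1)U+\tfrac12\tr(h^{-1}Dh)\,DU+\Delta_hU=z^2e^{2U}\bigl(|b|^2+|DA|_h^2\bigr),
\label{eU}\\
\begin{split}
D(D-1)h={}&\tfrac12Dh\,h^{-1}Dh
 -4\bigl(dU\otimes dU+z^2e^{2U}\langle DA\otimes DA\rangle\bigr)^\circ\\
 &-2\bigl((DU)^2-z^2e^{2U}|b|^2\bigr)h,
\end{split}\label{eh}\\
(D+1)(e^{2U}*_hDA)=d_A(e^{2U}b),\label{eA}\\
d_A(e^{2U}*_hDA)=0.\label{eC}
\end{gather}

\begin{prop}\label{reduce}
For fields of the form \eqref{NG} the EYM equations are equivalent to
\eqref{eU}--\eqref{eA}, and they imply \eqref{eC}.
\end{prop}

\begin{proof}
Equation \eqref{eU} is the first equation in \eqref{EYM}. Let $\mathcal{E}$ be
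the 2-form on the left of the second. Equation \eqref{eA} says that
$\iota_{\partial_r}\mathcal{E}=0$, and \eqref{eC} says that its tangential part
vanishes. The covariant exterior derivative of $\mathcal{E}$ is
$e^{2U}[F\wedge*_\gamma F]=0$. So \eqref{eA} makes the tangential part
independent of $r$. As it tends to zero, \eqref{eC} follows.

The shape operator of the spheres is $\mathcal{K}=z(1-\frac12h^{-1}Dh)$. It
satisfies $\partial_r\mathcal{K}+\mathcal{K}^2=-R(\cdot,\partial_r)\partial_r$,
and in three dimensions
$R_{arbr}=\mathrm{Ric}^\circ_{ab}+\frac12\mathrm{Ric}_{rr}\gamma_{ab}$ for
tangential indices $a,b$. Replacing $\mathrm{Ric}$ by $\mathcal{S}$ here gives
\eqref{eh}. With $E=\mathrm{Ric}-\mathcal{S}$, equation \eqref{eh} therefore says
that $\mathcal{G}=E-\frac12(\tr E)\gamma$ has $\mathcal{G}_{ab}=0$.

The Bianchi identities and the first two equations in \eqref{EYM} give
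$\operatorname{div}\mathcal{G}=0$, which now reads
$\partial_i(\sqrt\gamma\,\mathcal{G}^i{}_j)=0$. Thus
$\sqrt\gamma\,\mathcal{G}^r{}_a$ is independent of $r$. It vanishes because
$|\mathcal{G}|=O(r^{-2-2\epsilon})=o(r^{-3})$. The same argument then applies to
$\sqrt\gamma\,\mathcal{G}^r{}_r$.
\end{proof}

Now write $U=zv$, $h=\sigma+z\eta$ and $w=(v,\eta,A)$. We divide \eqref{eU} and
\eqref{eh} by $z$ and apply $-e^{-2U}*_h$ to \eqref{eA}. The result is
\begin{equation}\label{red}
\Ls w=Q+z\Nc(w),\qquad \Ls w:=D(D+1)w-(-\Delta v,\,0,\,d^*dA),
\end{equation}
where $Q$ has only an $A$-component, the flat Yang-Mills nonlinearity
\[
Q=-\tfrac12*d*[A\wedge A]-*\bigl[A,*(dA+\tfrac12[A\wedge A])\bigr].
\]
The constraint \eqref{eC} becomes
\begin{equation}\label{con}
d*DA=-[A\wedge*DA]+z\Nc'(w).
\end{equation}
We need only one fact about $\Nc=(\Nc_v,\Nc_\eta,\Nc_A)$ and $\Nc'$, which can be
read off from \eqref{eU}--\eqref{eC}. Put
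\[
Jw=\bigl(w,\ Dw,\ \nabla w,\ \nabla Dw,\ \nabla^2v,\ \nabla dA\bigr).
\]
\emph{In an oriented orthonormal frame of $\sigma$, the components of $\Nc$,
$\Nc'$ and $\nabla\Nc_\eta$ are polynomials in $z$ and $Jw$ whose coefficients
are analytic functions of $(zv,z\eta)$ near $0$.}

\section{Constructing local solutions at infinity}\label{sol}

Rotations act on tensor fields on $S^2$, trivially on $\g$. The isotypic
component $f_{(l)}$ of $f$ for the representation of dimension $2l+1$ is called
its part of \emph{spin} $l$. Functions of spin $l$ are identified with the space
$\mathcal{H}_l$ of homogeneous harmonic polynomials of degree $l$. Let
$A^\parallel$ and $A^\perp$ be the exact and coexact parts of $A$. On fields of
spin $l$,
\begin{equation}\label{diag}
\Ls=(D-j)(D+j+1),\qquad
j=\begin{cases}l&\text{for $v$ and $A^\perp$,}\\
0&\text{for $\eta$ and $A^\parallel$.}\end{cases}
\end{equation}

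By a \emph{formal solution} we mean a series $w=\sum_{n\ge0}z^nw_n$ that solves
\eqref{red}, where each $w_n$ is a polynomial in $\log r$ with smooth
coefficients and $w_0=(M_0,0,0)$ with $M_0\in\mathbb{R}$. Lemma \ref{formal} will
show that $w_n$ contains no spin above $n$, and that for $n\ge1$ its part of spin
$n$ has the form
\begin{equation}\label{top}
\bigl(M_n,\ 0,\ \tfrac1n(df_n+*dg_n)\bigr).
\end{equation}
Here $M_n\in\mathcal{H}_n$, while $f_n$ and $g_n$ are polynomials in $\log r$
with values in $\Hf_n:=\mathcal{H}_n\otimes\g$. The free data are the \emph{mass
moments} $M_n$ and the values of the $g_n$ at $\log r=0$.

A change of these parameters makes the condition for logarithms exactly cubic.
For $\phi\in\Hf_i$ and $\psi\in\Hf_j$ let $\br\phi\psi\in\Hf_{i+j}$ be the
harmonic part of the pointwise bracket. Since
$\bigoplus\mathcal{H}_l\cong\mathbb{R}[x]/(x\cdot x)$, this makes
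$\Hf=\prod_{l\ge1}\Hf_l$ a graded Lie algebra. Evaluation at a complex null vector
turns $\br\cdot\cdot$ into the bracket of $\g_{\mathbb{C}}$. Let $\Theta$ be the
derivation that multiplies $\Hf_l$ by $l$. For $\phi\in\Hf$ define $a\in\Hf$ and an
operator $K=\sum_{n\ge0}K_n$ by
\begin{equation}\label{aK}
\Theta(\Theta+1)a=-\br\phi{\Theta\phi},\qquad K_0=\mathrm{id},\quad
nK_n=-\tfrac12\sum_{m=1}^nK_{n-m}\ad a_m .
\end{equation}
The degree $n$ part of $K\phi$ is $\phi_n$ plus a Lie polynomial in
$\phi_1,\dots,\phi_{n-1}$. So there is exactly one $\phi$ with
\[
K\phi=\sum_ng_n\big|_{\log r=0},
\]
and we call the $\phi_l$ the \emph{magnetic moments}. For $l\le3$ they equal
$g_l$. The \emph{obstruction} is
$\Ob(\phi)=\br a{(2\Theta+1)\phi}+\br{\Theta a}\phi$. Its components are
\begin{equation}\label{On}
\Ob_n(\phi)=\sum_{\substack{i+j+k=n\\ i<j}}
\frac{(j-i)(n+k+1)}{(i+j)(i+j+1)}\,\br{\phi_k}{\br{\phi_i}{\phi_j}} .
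\end{equation}
They vanish for $n\le3$, and $\Ob_4=\frac12\br{\phi_1}{\br{\phi_1}{\phi_2}}$.

The following theorems are proved in sections \ref{alg} and \ref{proofs}.
Asymptotic expansions are always understood with $\Oi$ remainders.

\begin{thm}\label{uniq}
For arbitrary moments $(M,\phi)$ there is exactly one formal solution. Every EYM
solution in normal gauge has a formal solution as its asymptotic expansion. Two
solutions with the same moments coincide for large $r$.
\end{thm}

A homomorphism $\lambda:SU(2)\to G$ lets $SU(2)$ act on fields and on moments by
the rotation of $S^2$ combined with $\mathrm{Ad}\circ\lambda$. We call the
invariant ones \emph{$\lambda$-symmetric}.

\begin{thm}\label{exist}
\begin{itemize}
\item[(a)] Moments with $\Ob(\phi)=0$ belong to an EYM solution near infinity if
and only if, for some $C$,
\begin{equation}\label{growth}
\sup_{S^2}|M_l|+\sup_{S^2}|\phi_l|\le C^{\,l}\qquad(l\ge1).
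\end{equation}
The solution $w$ is then analytic in $(z,\omega)$ near $\{0\}\times S^2$.
\item[(b)] For every $n_0$ there is an EYM solution near infinity with arbitrarily
prescribed moments $M_l$, $\phi_l$ for $l\le n_0$.
\item[(c)] For every $\lambda$ and all $\lambda$-symmetric moments the formal
solution is a convergent power series in $z$ and $z\log r$. Its sum is a
$\lambda$-symmetric EYM solution.
\end{itemize}
\end{thm}

\begin{thm}\label{anal}
For an EYM solution in normal gauge the following are equivalent.
\begin{itemize}
\item[(i)] $\Ob_n(\phi)=0$ for all $n$.
\item[(ii)] $w$ is analytic in $(z,\omega)$ near $\{0\}\times S^2$.
\item[(iii)] In some chart and gauge satisfying \eqref{AF}, the fields $U$,
$\gamma_{ij}$, $A_i$ have asymptotic expansions in integer powers of $1/|x|$ with
smooth coefficients on $S^2$.
\end{itemize}
If $n$ is the least index with $\Ob_n\ne0$, the first logarithmic term of $w$
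occurs in $A$ and equals
\begin{equation}\label{log}
-\frac{\log r}{n(2n+1)\,r^n}\,*d\,\Ob_n(\phi).
\end{equation}
\end{thm}

We call these solutions \emph{analytic at infinity}. The moments depend on the
choice of normal gauge, but by (iii) the vanishing of $\Ob$ does not. Neither the
mass moments nor the coupling constants enter the criterion.

\section{$SU(2)$ fields and spherically symmetric solutions}\label{spec}

For the smallest gauge group the cubic equations can be simplified.

\begin{cor}
An asymptotically flat $SU(2)$ solution is analytic at infinity if and only if
$\br{\phi_i}{\phi_j}=0$ for all $i,j$.
\end{cor}

\begin{proof}
Sufficiency is clear from \eqref{On}. Conversely, let $\Ob=0$ and evaluate at a
null vector $\nu$. Then $\phi=\sum u^l\phi_l(\nu)$ and $a$ are formal series in
$u$ with values in $\mathfrak{sl}_2\mathbb{C}$, and $\Theta=u\partial_u$. For the
bilinear extension of $\langle\,,\rangle$,
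\[
\langle\phi,\Ob\rangle=2\langle a,\Theta(\Theta+1)a\rangle,\qquad
\langle(2\Theta+1)\phi,\Ob\rangle=-(\Theta+2)\langle\Theta a,\Theta a\rangle .
\]
Hence $\langle\Theta a,\Theta a\rangle=0$ and
$\Theta(\Theta+1)\langle a,a\rangle=0$. So $a$ and $\Theta a$ span a totally
isotropic subspace of a three-dimensional space over $\mathbb{C}((u))$ and are
proportional. It follows that $a=\alpha(u)e$ with a constant vector $e\ne0$.

If $\alpha\ne0$, the lowest order term of
$\Ob=(\alpha(2\Theta+1)+\Theta\alpha)[e,\phi]$ shows that $[e,\phi]=0$. Then
$\phi$ is a multiple of $e$ and $a=0$, a contradiction. Thus
$[\phi,\Theta\phi]=0$, so $\Theta\phi$ is proportional to $\phi$ and all
$\phi_l(\nu)$ are parallel.
\end{proof}

Let $\tau_i$ be a basis of $\mathfrak{su}(2)$ with
$[\tau_i,\tau_j]=\epsilon_{ijk}\tau_k$. By Theorem \ref{exist}(b) there are
solutions with $\phi_1=x_3\tau_3$ and $\phi_2=x_1x_2\tau_1$. They contain a term
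$r^{-4}\log r$.

The $\lambda$-symmetric solutions are those studied in \cite{OK1,OK2}. Indeed, the
gauge transformation $\lambda(e^{\varphi\tau_3}e^{\vartheta\tau_1})$ takes $A$ to
\[
\Lambda_1d\vartheta+(\Lambda_2\sin\vartheta+\Lambda_3\cos\vartheta)d\varphi ,
\]
where $\Lambda_3=\lambda(\tau_3)$ and $\Lambda_{1,2}-\lambda(\tau_{1,2})$ are the
components of $A$ at the pole. Put $\Lambda_0=2i\Lambda_3$ and
$\Lambda_\pm=\mp\Lambda_1-i\Lambda_2$, and let $\Omega_\pm$ be the limits of
$\Lambda_\pm$. The area radius $\bar r$ is given by
$\bar r^2\sigma=e^{-2U}r^2h$. By Theorem \ref{anal}, analyticity in $1/\bar r$ and
in $z$ are equivalent. Define the graded Lie algebra
\[
\n=\bigoplus_{l\ge1}\n_l,\qquad
\n_l=\{X\in\g_{\mathbb{C}}\mid[\Lambda_0,X]=2lX,\ [\Omega_+,X]=0\}.
\]

\begin{cor}\label{sph}
The $\lambda$-symmetric solutions near infinity form a family with
$1+\dim_{\mathbb{C}}\n$ real parameters. They are all analytic at infinity if and
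only if the Lie polynomials \eqref{On} vanish for all $\phi_l\in\n_l$. Otherwise
the analytic ones form a proper algebraic subset of the parameter space.
\end{cor}

\begin{proof}
Symmetric moments have $M_l=0$ for $l\ge1$. Evaluation at a highest weight vector
of $\mathbb{C}^3$, which is null, maps the complexified symmetric part of $\Hf_l$
to $\n_l$ and preserves brackets. It is injective because $SL_2\mathbb{C}$ is
transitive on nonzero null vectors. The dimension of each space is the
multiplicity of $\mathcal{H}_l$ in $\g_{\mathbb{C}}$. Hence the symmetric magnetic
moments are a real form of $\n$, and the three theorems give the claim.
\end{proof}

For regular actions $\n$ is Abelian \cite[section 6]{OK1}, which gives back
\cite[Theorem 5]{OK1}. For $G=SU(N)$ the homomorphism $\lambda$ corresponds to the
partition of $N$ into the dimensions of the irreducible summands of
$\mathbb{C}^N$.

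\begin{cor}\label{sun}
For $G=SU(N)$ there are $\lambda$-symmetric solutions that are not analytic at
infinity if and only if the partition has two parts $d\ge d'\ge2$ of equal parity
with $d\ge5$. The smallest cases are $[5,3]$ and $[6,2]$ for $SU(8)$.
\end{cor}

\begin{proof}
Realize a summand as $V_d=\mathbb{C}[t]/(t^d)$, where $\Omega_+$ multiplies by $t$
and $t^k$ has weight $2k-d+1$. Suppose that two such parts exist, and put
$c=(d-d')/2$. Let $(i,j)=(1,2)$ if $c\le1$, and $(i,j)=(c,1)$ otherwise. In both
cases $i\ne j$ and $2i+j<d$. Define $X\in\n_i$ by $t^k\mapsto t^{k+i-c}$ from $V_d$
to $V_{d'}$ and by $t^k\mapsto t^{k+i+c}$ from $V_{d'}$ to $V_d$. Let $Y\in\n_j$ be
$t^j$ on $V_d$. Extend both by zero. On $V_d$ we have $[X,[X,Y]]=2t^{2i+j}\ne0$. So
$\Ob_{2i+j}\ne0$ for $\phi=X+Y$.

Conversely, maps between summands of opposite parity have odd weight, so the two
parities can be treated separately. If all parts of one parity are at most $4$,
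they contribute only to $\n_l$ with $l\le3$, and \eqref{On} vanishes. Otherwise
there is one part $d\ge5$, and any others of that parity equal $1$. The algebra is
then spanned by positive powers of $t$ on $V_d$ and by the $t$-linear maps
$V_d\to V_1$ and $V_1\to V_d$. All commutators are multiples of the central element
$t^{d-1}$, and again \eqref{On} vanishes.
\end{proof}

Since this differs from the description in \cite{OK2}, we add a check that uses
only the ordinary differential equation (2.13) of that paper. Suppose that
$\Lambda_\pm=\Omega_\pm+\sum\bar r^{-k}Z_k^\pm$. By induction $Z_k^\pm$ lies in the
submodules of $\g_{\mathbb{C}}$ of highest weight at most $2k$. Put
\[
p_k=\frac{(\ad\Omega_+)^{k-1}Z_k^+}{(k-1)!},\quad
q_k=\frac{(\ad\Omega_+)^{k+1}Z_k^-}{(k+1)!},\quad
c_k=(k+1)(q_k-p_k)+\sum[p_i,q_j],
\]
with sums over $i+j=k$. These powers of $\ad\Omega_+$ annihilate the gravitational
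terms, and the equation and its conjugate give
\[
2k(k+1)p_k=-kc_k+\sum[c_i,p_j],\qquad 2k(k+1)q_k=kc_k-\sum[c_i,q_j].
\]
Adding them yields $p_1=-q_1$, $p_2=-q_2$ and $p_3+q_3=\frac16[q_1,q_2]$.
Subtracting them for $k=4$ yields $[q_1,[q_1,q_2]]=0$, which is $\Ob_4=0$.

\section{The components of highest spin}\label{alg}

The operators $D$, $\nabla$ and $*$ preserve spin. A product of fields of spins
$l_i$ contains only spins up to $\sum l_i$.

\begin{lem}\label{formal}
There is exactly one formal solution with given moments. For $n\ge1$ its
coefficient $w_n$ has degree less than $n$ in $\log r$ and no spin above $n$, and
its part of spin $n$ has the form \eqref{top}. If $w_0,\dots,w_{n-1}$ are free of
logarithms, then a logarithm in $w_n$ can occur only in $g_n$.
\end{lem}

\begin{proof}
We argue by induction. The coefficient of $z^n$ on the right of \eqref{red} depends
only on $w_0,\dots,w_{n-1}$. The contribution of $Q$ has spin at most $n$ and degree
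at most $n-2$. That of $z\Nc$ has spin and degree at most $n-1$.

On this coefficient $D$ acts as $n-\partial$, where
$\partial=\partial/\partial\log r$. By \eqref{diag}, $\Ls$ is bijective on
polynomials and preserves their degree unless $j=n$. In that case it is surjective,
lowers the degree by one, and has the constants as its kernel. This happens only for
the spin $n$ parts of $v_n$ and $A_n^\perp$. The spin $n$ parts of $v_n$ and $\eta_n$
have no source. All the claims follow.
\end{proof}

\begin{lem}\label{topeq}
Put $f=\sum f_n$, $g=\sum g_n$, $\mu=(\Theta+1)g+\br fg$ and
$D=\Theta-\partial$. Then
\begin{equation}\label{fg}
D(D+1)f=-\br g\mu,\qquad D(D+1)g=\Theta\mu+\br f\mu .
\end{equation}
\end{lem}

\begin{proof}
The term $z\Nc$ has no part of order $n$ and spin $n$. We may therefore use the flat
equation $D(D+1)A=-*d_Ab$, with $h=\sigma$, and only the parts \eqref{top} contribute.
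Spin $\sum l_i$ occurs once in $\bigotimes\mathcal{H}_{l_i}$. So every equivariant
multilinear map into $\mathcal{H}_{\sum l_i}$ is a constant multiple of the harmonic
part of the product. The constants can be found from powers of
$\zeta=x_1+ix_2=e^{i\varphi}\sin\vartheta$.

The closed 1-form $\xi=d\zeta/\zeta$ satisfies $\xi\wedge*\xi=d*\xi=-*1$. If $f_l$ and
$g_l$ are multiples of $\zeta^l$, then, suppressing the powers of $z$,
$A=f\xi+g*\xi$. This gives $b=-\mu$ and
\[
-*d_Ab=-[g,\mu]\,\xi+(\Theta\mu+[f,\mu])*\xi . \qedhere
\]
\end{proof}

The next result is the key algebraic step.

\begin{prop}\label{key}
The formal solution is free of logarithms if and only if $\Ob(\phi)=0$. In that case
$f=Ka$ and $g=K\phi$. Otherwise its first logarithmic term is \eqref{log}.
\end{prop}

\begin{proof}
By \eqref{aK} the series $K(u)=\sum u^nK_n$ solves
$u\,dK/du=-\frac12K\ad\sum u^ma_m$. The coefficient is a derivation, so $K$ is an
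automorphism. Put $\tilde f=Ka$, $\tilde g=K\phi$ and $T=\frac12\ad\tilde f$. Then
$\Theta K-K\Theta=-TK$, that is,
$\tilde\Theta:=K\Theta K^{-1}=\Theta+T$. The quantity $\mu$ formed from
$\tilde f,\tilde g$ is $\tilde\mu=(\tilde\Theta+1+T)\tilde g$. Therefore
\begin{align*}
\Theta\tilde\mu+\br{\tilde f}{\tilde\mu}-\Theta(\Theta+1)\tilde g
&=(\tilde\Theta+T)(\tilde\Theta+1+T)\tilde g-(\tilde\Theta-T)(\tilde\Theta+1-T)\tilde g\\
&=2\tilde\Theta T\tilde g+2T(\tilde\Theta+1)\tilde g=K\Ob .
\end{align*}
Similarly, using $T\tilde f=0$ and the definition of $a$,
\[
\Theta(\Theta+1)\tilde f+\br{\tilde g}{\tilde\mu}=-\tfrac12K\mathcal{C},\qquad
\mathcal{C}:=\br a{\Theta a}-\br\phi{\br a\phi}.
\]
The Jacobi identity gives
\[
(\Theta+1)\br a{\Theta a}=-\br a{\br\phi{\Theta\phi}}
=\br{\Theta\phi}{\br a\phi}-\br\phi{\br a{\Theta\phi}},
\]
and hence $(\Theta+1)\mathcal{C}=-\br\phi\Ob$.

Suppose that $\Ob_m=0$ for $m<n$. Then $(\tilde f,\tilde g)$ solves \eqref{fg} in
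degrees below $n$ and has the prescribed data. So it equals $(f,g)$ in these degrees.
In degree $n$ the second equation in \eqref{fg} becomes
$\partial^2g_n-(2n+1)\partial g_n=\Ob_n$. Thus
$g_n=\tilde g_n-\Ob_n\log r/(2n+1)$, and Lemma \ref{formal} completes the proof.
\end{proof}

\section{Proofs of local uniqueness, existence and analyticity}\label{proofs}

The components of a tensor field on $S^2$ are functions on the oriented orthonormal
frame bundle $SO(3)$, and $\nabla$ acts on them by left invariant vector fields. We use
the Fourier algebra norm $\fn f=\sum_l(2l+1)\|\hat f(l)\|_{\mathrm{trace}}$, summed over
components. It is submultiplicative and dominates the supremum norm \cite{E}. Its
definition gives
\begin{equation}\label{FA}
\fn f=\sum_l\fn{f_{(l)}},\quad \fn{\nabla f_{(l)}}\le Cl\fn{f_{(l)}},\quad
\fn{f_{(l)}}\le C(l+1)\|f_{(l)}\|_{L^2}.
\end{equation}
In particular the components of a smooth field decrease faster than any power of $l$.
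The projection $A\mapsto A^\perp$ equals $d^*d/l(l+1)$ on spin $l$ and is bounded
uniformly in $l$.

For $\beta\ne c$ the operator $D-c$ has a right inverse on functions that are
$O(z^\beta)$ for $r\ge R$. It is given by integration from $r=\infty$ if $c<\beta$ and
from $r=R$ if $c>\beta$. In the norm $\sup z^{-\beta}|f|$ it satisfies
\begin{equation}\label{inv}
\|(D-c)^{-1}\|\le|\beta-c|^{-1}.
\end{equation}

Uniqueness rests on a Carleman estimate. Let $h=\sigma+\Oi(z^2)$ and $s=\log r$, and put
$P=\partial_s^2+\partial_s+\mathcal{T}$ with
$\mathcal{T}f=\operatorname{div}_\sigma(h^{-1}df)$. Write
$|f|_k=\sum_{i+j\le k}|D^i\nabla^jf|$. For $\Phi=\tau(s+z)$ let $\|f\|_k$ be the
$L^2(ds\,d\omega)$ norm of $e^\Phi|f|_k$.

\begin{lem}\label{carl}
There are $s_0$ and $C$ such that, for all large $\tau$,
\[
\tau^{1/2}\|f\|_1+\tau^{-1/2}\|f\|_2\le C\|z^{-1/2}Pf\|_0,\qquad
\tau\|f\|_0\le2\|Df\|_0
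\]
whenever $f$ vanishes for $s\le s_0$ and is $\Oi(z^n)$ for every $n$.
\end{lem}

\begin{proof}
Primes denote $\partial_s$. We have $\tau/2\le\Phi'\le\tau$ and $\Phi''=\tau z$. The
second inequality follows from $\int e^{2\Phi}ff'=-\int\Phi'e^{2\Phi}f^2$.

For the first, put $u=e^{\Phi+s/2}f$. Then $e^{\Phi+s/2}Pf=P_1u+P_2u$, where
$P_1=\partial_s^2+\Phi'^2-\frac14+\mathcal{T}$ and $P_2=-2\Phi'\partial_s-\Phi''$.
Integration by parts gives
\[
\|z^{-1/2}Pf\|_0^2\ge\int(P_1u)^2+4\Phi''u'^2+(4\Phi'^2\Phi''-\Phi'''')u^2
+2\Phi'u\,\mathcal{T}'u .
\]
The last term contributes at least $-C\tau\int z^2|\nabla u|^2$. Pairing $P_1u$ with
$\Phi''u$ gives
\[
\tau\int z|\nabla u|^2\le C\int(P_1u)^2+C\tau^3\int zu^2 .
\]
For large $s_0$ the negative term is therefore absorbed, and
$\tau^{3/2}\|f\|_0+\tau^{1/2}\|f\|_1\le C\|z^{-1/2}Pf\|_0$. Finally, the elliptic estimate
for $P$, applied to $e^\Phi f$, gives
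$\|f\|_2\le C(\|Pf\|_0+\tau\|f\|_1+\tau^2\|f\|_0)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{uniq}]
The first statement is Lemma \ref{formal}.

\emph{The expansion.} Let $0<\alpha<\beta$ be non-integers, and suppose that
$y=\Oi(z^\alpha)$ and $\Ls y=\Oi(z^\beta)$. Then
\begin{equation}\label{lin}
y=\sum_{\alpha<l<\beta}z^l(m_l,0,*d\psi_l)+\Oi(z^\beta),\qquad
m_l\in\mathcal{H}_l,\ \psi_l\in\Hf_l .
\end{equation}
To see this, apply \eqref{inv} to the factors in \eqref{diag}. The bounds are uniform in
$l$, so this yields a particular solution that is $\Oi(z^\beta)$. The rest of $y$
consists of modes $z^j$ and $z^{-j-1}$, and exponents below $\alpha$ are excluded. The
modes with $j>\beta$ sum to $\Oi(z^\beta)$, because at $r=R$ they are the components of a
smooth field. For the $v$-component the argument also works for $-1<\alpha<0$.

We may take $\epsilon$ irrational. Put $\kappa=2\epsilon-1$. By \eqref{NG} and \eqref{eU},
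$v=\Oi(z^{\epsilon-1})$ and $\Ls v=\Oi(z^{3\epsilon-1})$. So \eqref{lin} gives
$v=M_0+\Oi(z^\kappa)$, and $w=w_0+\Oi(z^\kappa)$.

Suppose that $w-\hat w=\Oi(z^\alpha)$, where $\alpha$ is a positive integer multiple of
$\kappa$ and $\hat w$ is a sufficiently long truncation of a formal solution. Then
\eqref{red} gives $\Ls(w-\hat w)=\Oi(z^{\alpha+\kappa})$. With $\beta=\alpha+\kappa$ the sum
in \eqref{lin} has at most one term. It is absorbed by changing the moments of that order
$l$, and the other resulting changes in $\hat w$ have order at least $l+1>\beta$. Induction
gives the expansion.

\emph{Uniqueness.} We use components in the chart $x=r\omega$, and put $W_i=\partial_iU$
and $H=e^{2U}B$. By the expansion, $W_i,A_i=\Oi(z^2)$ and $H_i,\Gamma=\Oi(z^3)$. For two
solutions with the same moments let $X$ be the difference of their values of $(U,W_i,H_i)$,
and $Y$ that of $(\gamma_{ij},D\gamma_{ij},zA_i)$. Both are $\Oi(z^n)$ for every $n$. The
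source in \eqref{eh} is $r^2$ times a quadratic expression in $W_i,H_i$, and
$(2-D)(zA_i)=\omega^jF_{ji}$. Hence
\begin{equation}\label{ode}
DY=c_1X+c_2Y,\qquad c_1,c_2=\Oi(1).
\end{equation}

We have $\Delta_\gamma U=e^{-2U}|H|^2$, and $H$ is covariantly closed with covariant
divergence $2W^iH_i$. Thus $\gamma^{jk}\partial_j\partial_kU$ is a sum of terms $\Gamma W$ and
$HH$. For $V=(W,H)$ the Weitzenb\"ock formula expresses $\gamma^{jk}\partial_j\partial_kV$ as a
sum of terms $Z\,\partial V$, $V\partial Z$, $ZZV$ and $HH$, where $Z$ stands for any of
$\Gamma,A,W,H$. The coefficients are smooth in $U$ and $\gamma$, and each term that involves
$A$ also involves $H$. Moreover $r^2\gamma^{jk}\partial_j\partial_k$ differs from $P$ by first
order terms of size $z^2$. Multiplying by $r^2$ and taking differences, we obtain
\begin{equation}\label{pde}
|PX|\le Cz\bigl(|X|_1+|Y|_2\bigr).
\end{equation}

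Let $\chi(s)$ rise from $0$ to $1$ on $[s_0,s_0+1]$, and put $e_\tau=e^{\Phi(s_0+1)}$. Apply
Lemma \ref{carl} to \eqref{pde}, and to \eqref{ode} and its derivatives. For large $\tau$ this
gives
\begin{gather*}
\tau\|\chi Y\|_2\le C\bigl(\|\chi X\|_2+e_\tau\bigr),\\
\tau^{1/2}\|\chi X\|_1+\tau^{-1/2}\|\chi X\|_2\le C\bigl(\|\chi X\|_1+\|\chi Y\|_2+e_\tau\bigr).
\end{gather*}
Hence $\|\chi X\|_0+\|\chi Y\|_0\le Ce_\tau$. Letting $\tau\to\infty$ shows that $X=Y=0$ for
$s>s_0+1$.
\end{proof}

From now on $s=\log(r/R)\ge0$. For a weight $\varpi(s)>0$ and an $s$-dependent field $f$ of
spin $l$ put
\[
[f]_\varpi=\inf\Bigl\{\sum_k\fn{Y_k}\,\sup_s\varpi|\alpha_k|\ :\ f=\sum_k\alpha_k(s)Y_k\Bigr\},
\]
where the sums are finite, the $\alpha_k$ are scalar functions and the $Y_k$ have spin $l$.
This lies between $\sup\varpi\fn f$ and $C(l+1)^2\sup\varpi\fn f$. Linear and multilinear
estimates for it need only be checked on fields $\alpha(s)Y$. In particular
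$\sum_l[f_{(l)}]_{\varpi_l}$ is submultiplicative if $\varpi_l\le\varpi_{l'}\varpi_{l''}$
whenever $l\le l'+l''$.

\begin{lem}\label{bound}
If the expansion of an EYM solution is free of logarithms, its moments satisfy
\eqref{growth}.
\end{lem}

\begin{proof}
Fix an integer $L\ge1$. Put $\ell=\min(l,L)$ and $\psi=s-\frac12(1-e^{-s})$, so that
$\psi'=1-\frac12e^{-s}$. Write $[f]_l=[f_{(l)}]_{\exp(\ell\psi)}$. The norm $\|f\|=\sum_l[f]_l$ is
submultiplicative. Define
\[
E=\|J(w-w_0)\|+\sum_{l\le L}l\,[e^s(D-l)A]_l .
\]
By hypothesis $(w-w_0)_{(l)}=\Oi(z^{\max(l,1)})$ and $(D-l)A_{(l)}=\Oi(z^{l+1})$, and the part of
$w$ with spin above $L$ is $\Oi(z^{L+1})$. So $E$ is finite, is continuous in $R$, and tends to $0$
as $R\to\infty$. We claim that
\begin{equation}\label{boot}
E\le C_0\,\delta,\qquad\delta:=R^{-1}+E^2,
\end{equation}
whenever $E\le1$ and $R\ge R_1$. Here and below the constants, including $R_1$, do not depend on
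$L$.

The structure of the equations gives
$\|e^sz(\Nc,\Nc',\nabla\Nc_\eta)\|+\|DQ\|\le C\delta$. Since $\psi'\ge\frac12$, integration from
infinity shows that for $f\to0$ and $l\ge1$
\begin{equation}\label{gain}
\ell\,[f]_l\le2[Df]_l,\qquad\text{and hence}\qquad\sum_l\ell\,[Q]_l\le C\delta .
\end{equation}

\emph{Step 1: $\eta$ and $A^\parallel$.} Integrating $D(D+1)\nabla^j\eta=z\nabla^j\Nc_\eta$ from
infinity gives $\|D^i\nabla^j\eta\|\le C\delta$ for $i,j\le1$. The constraint \eqref{con} and
\eqref{FA} give $\sum l[DA^\parallel]_l\le C\delta$. By \eqref{gain} the same holds for
$A^\parallel$. Since $dA^\parallel=0$, these two fields contribute at most $C\delta$ to
$\|J(w-w_0)\|$.

\emph{Step 2: extra decay of $Q$.} The expression $Q$ is a sum of products of two or three
factors $F_i$, each a component of $A_{(l_i)}$ or $\nabla A_{(l_i)}$ with $l_i\ge1$. Put
$\ell_i=\min(l_i,L)$. Such a product contributes to a spin $l\le L$ only if $l\le\sum\ell_i$. If
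equality holds, then $\ell_i=l_i$ for all $i$, and by the Leibniz rule $D-l$ acts as the sum of the
operators $D-l_i$ on the factors. If not, then $e^{s+l\psi}\le2\prod e^{\ell_i\psi}$, and we use
$l\le\sum\ell_i$ and \eqref{gain}. Together these give
\begin{equation}\label{TQ}
\sum_{l\le L}[e^s(D-l)Q]_l\le CE^2 .
\end{equation}

Now let $q=Q^\perp_{(l)}$ with $l\le L$. As there are no logarithms, neither $\Ls A^\perp_{(l)}$ nor
$(z\Nc)_{(l)}$ has a term of order $z^l$. Thus $q=O(z^{l+1})$, and
\[
q(s)=\int_s^\infty e^{l(s'-s)}\,(D-l)q(s')\,ds' .
\]
For $e^s\ge l$ we have $e^{l(s'-s)+l\psi(s)-l\psi(s')}\le2$. For $e^s\le l$ we simply bound $e^s$ by
$l$. Hence $[e^sq]_l\le l[q]_l+2[e^s(D-l)q]_l$, and
\begin{equation}\label{eQ}
\sum_{l\le L}[e^sQ^\perp]_l\le C\delta .
\end{equation}

\emph{Step 3: $v$ and $A^\perp$.} Let $y$ be the spin $l$ part of $v-M_0$ or of $A^\perp$, and put
$p=(D-l)y$. Then
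\[
p(s)=\int_s^\infty e^{-(l+1)(s'-s)}\Ls y(s')\,ds',\qquad
y(s)=e^{-ls}y(0)-\int_0^se^{-l(s-s')}p(s')\,ds' .
\]
Since $w-w_0=\Oi(z)$, the initial values satisfy $\sum_l(l+1)^2\fn{y(0)}\le C/R$. The weight was chosen
so that
\[
\int_0^se^{\ell\psi(s)-\ell\psi(s')-l(s-s')}e^{-s'}ds'
\le\int_0^se^{-\frac l2(e^{-s'}-e^{-s})}e^{-s'}ds'\le\frac3{l+1}.
\]
Therefore a summand $\mathcal{F}$ of $\Ls y$ contributes at most $4[e^s\mathcal{F}]_l$ to
$(l+1)^2[y]_l+(l+1)[e^sp]_l$. This handles $z\Nc$ and, by \eqref{eQ}, also $Q^\perp$ for $l\le L$. For
$l>L$ the two integrations gain the factors $1/(l+1)$ and $1/(l-L)$. As $(l+1)/(l-L)\le3L$, the
contribution of $Q^\perp$ to $(l+1)^2[y]_l+(l+1)[p]_l$ is then at most $CL[Q]_l$. By \eqref{gain} the total
contribution of $v$ and $A^\perp$ to $E$ is at most $C\delta$.

\emph{Step 4: the remaining term.} For $l\le L$ integrate
$D(D+1)A^\parallel=Q^\parallel+z\Nc_A^\parallel$ twice from infinity. Each integration commutes with $D$ and
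gains a factor $2/l$. Hence
\[
l\,[e^s(D-l)A^\parallel]_l\le C\bigl([e^s(D-l)Q]_l+[e^sz\Nc]_l\bigr),
\]
and \eqref{TQ} completes the proof of \eqref{boot}.

We may assume $C_0\ge1$. Fix $R_0>\max(R_1,4C_0^2)$. By \eqref{boot}, $E$ cannot equal $1/(2C_0)$ for
$R\ge R_0$. By continuity $E<1$ at $R=R_0$, for every $L$. Taking $L=l$ and $s\to\infty$ shows that the norm of
the spin $l$ part of $w_l$ is at most $(e^{1/2}R_0)^l$. So $M_l$, $f_l$ and $g_l$ grow at most geometrically.
Finally, $f=Ka$ by Proposition \ref{key}, so $u\,dK/du=-\frac12(\ad\sum u^lf_l)K$. This is a linear equation
with analytic coefficients for the norm $\sum_l\fn{\phi_l}$ on $\Hf$. Hence $K(u)^{-1}$ is analytic near $0$,
and $\phi=K^{-1}g$ satisfies \eqref{growth}.
\end{proof}

\begin{proof}[Proof of theorem \ref{exist}]
By Proposition \ref{reduce} it suffices to solve \eqref{red} with the decay \eqref{NG}.

(a) Necessity follows from Proposition \ref{key} and Lemma \ref{bound}. Conversely, assume \eqref{growth}. Then
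$a$ and, by the differential equation for $K(u)$, also $g=K\phi$ grow at most geometrically. For series
$f=\sum_{l\le n}z^nf_{nl}$ with $f_{nl}$ of spin $l$ define
\[
\|f\|=\sum_{l\le n}\rho^n\,b_{nl}\,\fn{f_{nl}},\qquad b_{nl}=\binom{2n-l}{n}^{-1}.
\]
The weight $b_{nl}$ increases with $l$, and $b_{n+n',l+l'}\le b_{nl}b_{n'l'}$ by Vandermonde's identity. So this
is a Banach algebra norm. For $l<n$,
\begin{equation}\label{ratio}
\frac{b_{nl}}{b_{n-1,l}}=\frac{n(n-l)}{(2n-l)(2n-l-1)}\le\frac{n-l}{n}.
\end{equation}

On series without constant term let $\Gs$ be zero on the kernel of $\Ls$ and the inverse of $\Ls$ on the other
eigenspaces. By \eqref{diag} the nonzero eigenvalues are at least $n\max(n-l,1)$, whereas $J$ costs a factor of at
most $Cn^2$. With \eqref{ratio} this gives
\[
\|J\Gs f\|\le C\|Df\|,\qquad\|J\Gs(zf)\|\le C\rho\|f\|,
\]
with $C$ independent of $\rho$. Now $DQ$ is a polynomial in $JA$ without constant or linear terms. For small
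$\varepsilon$, and then small $\rho$, the map
\[
w\mapsto w_0+\sum_{l\ge1}z^l\bigl(M_l,0,\tfrac1l*dg_l\bigr)+\Gs\bigl(Q+z\Nc(w)\bigr)
\]
is therefore a contraction of the set of series with constant term $w_0$ and $\|J(w-w_0)\|\le\varepsilon$.

The fixed point equation determines the coefficients recursively. The formal solution satisfies it, because by
Proposition \ref{key} it has no logarithms. So the formal solution is the fixed point. As $b_{nl}\ge4^{-n}$, we get
$\fn{\nabla^jw_n}\le(Cn)^j(4/\rho)^n$ for $n\ge1$. Hence the sum is analytic in $(z,\omega)$.

For (b) and (c) let $\hat w$ be the formal solution truncated after order $n_1$. By Lemma \ref{formal} it is a
polynomial in $z$ and $z\log r$. Its residual $\mathcal{R}=(Q+z\Nc)(\hat w)-\Ls\hat w$ is therefore a series
\[
\mathcal{R}=\sum_{n>n_1}\sum_{k\le n}z^n(\log r)^k\mathcal{R}_{nk},\qquad\fn{\mathcal{R}_{nk}}\le C^n,
\]
in which $\mathcal{R}_{nk}$ has no spin above $n$. With a right inverse $\Gs$ of $\Ls$ we put $w=\hat w+\Gs f$ and
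solve
\begin{equation}\label{fix}
f=(Q+z\Nc)(\hat w+\Gs f)-\Ls\hat w .
\end{equation}

(b) Set the moments above $n_0$ equal to zero, and take $n_1=2n_0+1$ and $\beta=n_0+\frac14$. On continuous fields
define
\[
\|f\|_{(\alpha)}=\sum_l[f_{(l)}]_{\exp((\alpha+l/2)s)} .
\]
Then $\|f\|_{(0)}\le\|f\|_{(\beta)}$ and $\|ff'\|_{(\alpha)}\le\|f\|_{(0)}\|f'\|_{(\alpha)}$. The distance from
$\beta+l/2$ to the roots $j$ and $-j-1$ in \eqref{diag} is at least a constant times $l+1$. So \eqref{inv} provides
$\Gs$ with $\|J\Gs f\|_{(\beta)}\le C\|f\|_{(\beta)}$, where $C$ is independent of $R$.

There is $c>0$ with $\beta+n/2\le(1-c)n$ for all $n>n_1$. Since $\log r\le r^c/c$, the norm
$\|\mathcal{R}\|_{(\beta)}$ tends to $0$ as $R\to\infty$. So do $\|z\|_{(0)}$ and $\|J(\hat w-w_0)\|_{(0)}$. For large
$R$, \eqref{fix} is thus a contraction of a small ball for $\|\cdot\|_{(\beta)}$. For $s\ge1$ the factor $e^{ls/2}$
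controls all angular derivatives, and \eqref{red} then controls all $D$-derivatives. Hence
$w=\hat w+\Oi(z^\beta)$, and $w$ has the prescribed moments.

(c) By uniqueness the formal solution is $\lambda$-symmetric. Symmetric fields contain no spin above some $l_0$,
because $\g$ is finite dimensional. The argument is now that of the Poincar\'e-Dulac theorem. Take $n_1=4(l_0+1)$,
and give the series $\sum_{k\le n}z^n(\log r)^kf_{nk}$ the algebra norm $\sum\rho^n2^k\fn{f_{nk}}$. In order $n$ we
have $D=n-\partial$ with $\|\partial\|\le n/2$. For $n>n_1$ each factor in \eqref{diag} therefore has an inverse of norm
at most $4/n$. So $\Ls$ has an inverse $\Gs$ on symmetric series of order above $n_1$, and $J\Gs$ is bounded uniformly
in $\rho$. For small $\rho$, \eqref{fix} is a contraction of a small ball of such series. The result is a convergent
formal solution with the given moments.
\end{proof}

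\begin{proof}[Proof of theorem \ref{anal}]
Formula \eqref{log} is contained in Proposition \ref{key}. Assume (i). By Theorem \ref{exist}(a) there is an analytic
solution with the same moments, and by Theorem \ref{uniq} it is the given one. This proves (ii). The chart $x=r\omega$
shows that (ii) implies (iii).

Assume (iii), with chart $x$. We may suppose that $\phi\ne0$. In the proof of Proposition \ref{gauge} the forms
$\theta^i$ and $dy^i$ arise from convergent integrals of powers, so they have power expansions. Hence $y-x-c\log|x|$ has
an expansion in the powers $|x|^{-k}$, $k\ge0$, for some constant vector $c$.

Let $\tilde y=r\omega$ be the chart of the given normal gauge. In both $y$ and $\tilde y$ the metric is
$\delta_{ij}+\Oi(r^{-1-\kappa})$ for some $\kappa>0$. By the transformation law of the Christoffel symbols,
$\partial^2y/\partial\tilde y^2=\Oi(r^{-2-\kappa})$. After a Euclidean motion of $x$ and $y$ we therefore have
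$y=\tilde y+\Oi(r^{-\kappa})$.

Let $l$ be the least index with $\phi_l\ne0$. Then $\Ob_n=0$ for $n\le3l$, so $w$ has no logarithms up to order $l+1$.
Thus $|B|^2=p(\tilde y)+O(r^{-2l-5})$, where $p\ne0$ is homogeneous of degree $-2l-4$. In terms of $x$,
\[
|B|^2=p(x)+\log|x|\;c^i\partial_ip(x)+O(|x|^{-2l-5}).
\]
By (iii), $c^i\partial_ip=0$. Since $p$ is nonzero and decays along lines, $c=0$.

The fields therefore have power expansions in the chart $y$. The $r$-lines of the normal gauge solve \eqref{geo}, and
iterating that equation gives a power expansion of $y(r,\omega)$. The gauge transformation $k$ to the normal gauge has
$\partial_ik=O(r^{-1-\epsilon})$, so it tends to a constant. It solves $\partial_rk=-A(\partial_r)k$ and hence also has a
power expansion. So the expansion of $w$ contains no logarithms, and Proposition \ref{key} gives (i).
\end{proof}

\end{document}
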